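\documentclass[11pt,reqno]{article}
\usepackage{amsmath, amssymb, amsthm, esint, a4}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\ol}{\overline}
\newcommand{\tn}[1]{|\!|\!| #1 |\!|\!|}
\DeclareMathOperator*{\osc}{osc}
\numberwithin{equation}{section}

\begin{document}

\title{Optimal estimates for transmission problems with two inclusions of general shape and arbitrary conductivities in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the conductivity equation in $\R^d$, $d\ge2$, with two smooth inclusions which are at distance $\epsilon$ and are relatively strictly convex at their closest points. We determine the size of the derivatives of every order of the solution, jointly in $\epsilon$ and in the conductivities $k_1,k_2\in(0,\infty)$. Estimates of this kind were known for disks in the plane. The concentration is governed by the single length $\delta=\sqrt\epsilon+\frac{k_1+k_2}{(k_1+1)(k_2+1)}$. If both inclusions conduct better than the background, the $n$th derivatives are of order $\delta^{-n}$, $\delta^{-n-1}/|\ln\delta|$ and $\delta^{-n-1}$ for $d=2$, $d=3$ and $d\ge4$, respectively. If both conduct worse, they are of order $\delta^{\beta-n}$, where $\beta$ is the exponent of the insulated problem. In the remaining case the Schauder estimate holds uniformly, with no loss of derivatives. The rates are attained for every such pair of shapes, every $n$, and all values of the parameters.
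\end{abstract}

\section{Introduction}

The electric field between two nearly touching inclusions depends on three parameters: the two conductivities and the distance. For disks in the plane the joint dependence is well understood \cite{AKLLL, AKL, DL, DY, JK}, thanks to explicit formulas for the solution. For other shapes, and in higher dimensions, the available sharp estimates assume that the conductivities either stay in a compact subset of $(0,\infty)$ or are equal to $0$ or $\infty$ (see the surveys \cite{DY26, Kang}). In this paper we obtain optimal estimates in all three parameters for inclusions of general shape, in every dimension and for derivatives of every order.

We begin with the geometry. Let $d\ge2$ and write $x=(x',x_d)$. Let $D_1^0$ and $D_2^0$ be bounded connected open sets with $C^\infty$ boundaries, whose closures meet only at $0$, and such that $E:=\R^d\setminus\ol{D_1^0\cup D_2^0}$ is connected. Near $0$ we assume that $D_1^0=\{x_d>f_1^0(x')\}$ and $D_2^0=\{x_d<f_2^0(x')\}$, where $f_j^0(0)=0$, $\nabla f_j^0(0)=0$, and
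\begin{equation}\label{convex}
f_1^0(x')-f_2^0(x')=a(x')+O(|x'|^3)
\end{equation}
for a positive definite quadratic form $a$. For $0<\epsilon\le\epsilon_0$, where $\epsilon_0$ is small and depends only on the shapes, put
$$
D_1=D_1^0+\tfrac\epsilon2e_d,\quad D_2=D_2^0-\tfrac\epsilon2e_d,\quad D=D_1\cup D_2,\quad D_0=\R^d\setminus\ol D .
$$
We fix a ball $\Omega$ centered at $0$ which contains $\ol D$ for all such $\epsilon$.

Let $\sigma=\chi_{D_0}+k_1\chi_{D_1}+k_2\chi_{D_2}$ with $0<k_1,k_2<\infty$. We treat the homogeneous and the inhomogeneous transmission problems together:
\begin{equation}\label{main}
\begin{cases}
\nabla\cdot\sigma\nabla u=\nabla\cdot g &\text{in }\R^d,\\
u(x)-H(x)=O(|x|^{1-d}) &\text{as }|x|\to\infty .
\end{cases}
\end{equation}
Here $H$ is harmonic in $\R^d$ and $g$ is supported in $\ol\Omega$. Fix $0<\alpha<1$. Following \cite{JK}, we use the piecewise norms
$$
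\|g\|_{m,\alpha}=\sum_{j=0}^2\|g\|_{C^{m,\alpha}(\ol{D_j})},\qquad \|g\|^*_{m,\alpha}=\|g/\sigma\|_{m,\alpha},\qquad \|u\|_{n,\Omega}=\sum_{j=0}^2\|u\|_{C^n(\ol{D_j\cap\Omega})},
$$
and for $n\ge1$ we measure the data by
$$
\Ncal_n:=\|H\|_{L^\infty(2\Omega)}+\|g\|^*_{n-1,\alpha}.
$$

The parameters enter the estimates through
\begin{equation}\label{delta}
\gamma:=\frac{k_1+k_2}{(k_1+1)(k_2+1)},\qquad \delta:=\gamma+\sqrt\epsilon,\qquad
\tau:=\begin{cases}\delta, & d=2,\\ (1+|\ln\delta|)^{-1}, & d=3,\\ 1, & d\ge4 .\end{cases}
\end{equation}
We also need the exponent found by Dong, Li and Yang \cite{DLY1, DLY2} for insulators. If $d\ge3$, let $\lambda$ be the first nonzero eigenvalue of
\begin{equation}\label{eigen}
-\mathrm{div}_{S}(a\nabla_SY)=\lambda aY\quad\text{on the unit sphere } S\subset\R^{d-1},
\end{equation}
and let $\beta$ be the positive root of $\beta(\beta+d-1)=\lambda$. Using the coordinate functions in the Rayleigh quotient and summing gives $\lambda\le d-2$, so $\beta<1$. If $d=2$, we set $\beta=0$.

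In the next three theorems $n$ is any positive integer, $u$ solves \eqref{main}, and $C$ depends only on $n$, $\alpha$, $\Omega$, $D_1^0$ and $D_2^0$.

\begin{theorem}\label{thm:high}
Suppose $k_1,k_2>1$. Then
\begin{equation}\label{highpt}
|\nabla^nu(x)|\le C\Ncal_n\frac{\tau+|x|}{(\delta+|x|)^{n+1}},\quad x\in\Omega\setminus\p D,
\end{equation}
and $\|u\|_{n,\Omega}\le C\Ncal_n\,\tau\delta^{-n-1}$. Conversely, there is a harmonic polynomial $H$, independent of $n$, $k_1$, $k_2$ and $\epsilon$, for which the solution with $g=0$ satisfies $\|u\|_{n,\Omega}\ge C^{-1}\tau\delta^{-n-1}$.
\end{theorem}

\begin{theorem}\label{thm:low}
Suppose $k_1,k_2\le1$. Then
\begin{equation}\label{lowpt}
|\nabla^nu(x)|\le C\Ncal_n(\delta+|x|)^{\beta-n},\quad x\in\Omega\setminus\p D,
\end{equation}
and $\|u\|_{n,\Omega}\le C\Ncal_n\,\delta^{\beta-n}$. Conversely, there is a harmonic polynomial $H$, independent of $n$, $k_1$, $k_2$ and $\epsilon$, for which the solution with $g=0$ satisfies $\|u\|_{n,\Omega}\ge C^{-1}\delta^{\beta-n}$.
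\end{theorem}

\begin{theorem}\label{thm:mixed}
Suppose $(k_1-1)(k_2-1)\le0$. Then
$$
\sum_{j=0}^2\|u\|_{C^{n,\alpha}(\ol{D_j\cap\Omega})}\le C\Ncal_n .
$$
\end{theorem}

For example, take two balls in $\R^3$ with $k_1=k_2=k$ and $\sqrt\epsilon\le\min(k,1/k)$. Then the gradient is of order $k^2/\ln k$ as $k\to\infty$, and of order $k^{\sqrt2-2}$ as $k\to0$.

Let us compare these theorems with earlier work. With $\lambda_j=\frac{k_j+1}{2(k_j-1)}$ we have $2\gamma=1-(4\lambda_1\lambda_2)^{-1}$. So, for disks whose conductivities stay away from $1$, Theorems \ref{thm:high} and \ref{thm:low} give the bound $(4\lambda_1\lambda_2-1+\sqrt\epsilon)^{-n}$ of Dong and Li \cite{DL} and of Ji and Kang \cite[Theorems 1.1 and 1.2]{JK}. The case $n=1$, $g=0$ goes back to \cite{AKLLL, AKL}, and optimality is shown in \cite{JK} for $n=1$.

For disks with $(k_1-1)(k_2-1)<0$, Ji and Kang proved that the gradient is bounded. Dong and Yang \cite{DY} then bounded the $n$th derivatives for $g$ piecewise $C^{2n-1,\alpha}$, which rules out the blow-up of second derivatives asserted in the first version of \cite{JK}. They also treated general strictly convex inclusions when $k_1=0$, $k_2=\infty$ and $g=0$, as a partial answer to Kang's question \cite{Kang} about general shapes and higher dimensions. Theorem \ref{thm:mixed} answers that question for all conductivities, and it requires only $C^{n-1,\alpha}$ data. Its local form, contained in Theorem \ref{thm:local}, does not need \eqref{convex}.

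For general shapes and conductivities in a compact subset of $(0,\infty)$, the gradient is bounded by \cite{LN, LV} and the higher derivatives by \cite{DX, Kim}. Putting $\gamma=0$ and $n=1$ in our bounds gives the known rates for perfect conductors \cite{BLY, Yun} and for insulators \cite{DLY1, DLY2, LZ}. The lower bounds in the last three papers concern symmetric configurations, whereas Theorem \ref{thm:low} assumes no symmetry. The competition between $\sqrt\epsilon$ and $1/k$ for highly conducting spheres already appears in the formal analysis of Batchelor and O'Brien \cite{BO}. Inclusions of finite contrast have recently been studied in two other models, imperfect interfaces \cite{DYZ} and elasticity \cite{LiZhang}.

Since there is no formula for the solution, we argue in two stages. We first prove a Schauder estimate for three layers which is uniform in the conductivities and in the thickness of the middle layer. It reduces all derivative estimates to the oscillation of $u$ at scales $r\ge\delta$. We then estimate this oscillation. We use Simon's scaling method \cite{Simon} in the first stage. In the second we use truncation arguments in the manner of \cite{BG, Stam}, and the averaging across the gap of \cite{DLY1, DLY2}.

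Section \ref{sec:schauder} contains the Schauder estimate and section \ref{sec:osc} the oscillation estimates. The upper bounds are derived in section \ref{sec:pfs} and the lower bounds in section \ref{sec:opti}. We write $A\lesssim B$ if $A\le CB$ with $C$ independent of $k_1$, $k_2$, $\epsilon$ and of the scale under consideration, and $A\sim B$ if $A\lesssim B\lesssim A$.

\section{Uniform Schauder estimates}\label{sec:schauder}

From now on we put $G=g/\sigma$, so that the equation reads
\begin{equation}\label{eq}
\nabla\cdot\sigma(\nabla u-G)=0 .
\end{equation}

\subsection{Three layers}

In this subsection $f_2<f_1$ are arbitrary smooth functions on $\{|x'|<1\}$, and $h=f_1-f_2$. The conductivity is $k_1$, $1$ and $k_2$ in the layers
$$
\Pi_1=\{x_d>f_1\},\qquad \Pi_0=\{f_2<x_d<f_1\},\qquad \Pi_2=\{x_d<f_2\},
$$
respectively. We assume that, for some $M\ge1$,
\begin{equation}\label{H1}
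|\nabla^mf_j|\le M,\qquad |\nabla^mh|\le M(\gamma+h),\qquad 1\le m\le n+2 .
\end{equation}
The layers carry weights $w_1=w_2=1$ and $w_0=w$. We distinguish two cases:
\begin{equation}\label{H2}
\begin{array}{ll}
\text{(I)} & \min(k_1,k_2)\le1\ \text{ and }\ w=1;\\[2pt]
\text{(II)} & \min(k_1,k_2)>1\ \text{ and }\ \gamma/M\le w\le M\min(1,\gamma+\inf h).
\end{array}
\end{equation}
We always have $\gamma\le k_1+k_2$, and in case (II) we have $\gamma\le k_1^{-1}+k_2^{-1}\le4\gamma$. For a ball $B$ of radius $s$ let
$$
\tn{u}_B=\sum_{j=0}^2w_j\Big(\sum_{m=0}^ns^m\|\nabla^mu\|_{L^\infty(B\cap\Pi_j)}+s^{n+\alpha}[\nabla^nu]_{C^\alpha(B\cap\Pi_j)}\Big).
$$

\begin{theorem}\label{thm:local}
Assume \eqref{H1} and \eqref{H2}, and let $u$ be a weak solution of \eqref{eq} in the unit ball $B_1$. Then
$$
\tn{u}_{B_{1/2}}\le CK,\qquad K:=\|u\|_{L^\infty(B_1)}+\sum_{j=0}^2\|G\|_{C^{n-1,\alpha}(B_1\cap\Pi_j)},
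$$
where $C$ depends only on $d$, $n$, $\alpha$ and $M$.
\end{theorem}

If $(k_1-1)(k_2-1)\le0$, then $\gamma\ge1/2$, and \eqref{H1} only asks that the two interfaces be smooth.

We first record some identities. Let $N_j=(-\nabla f_j,1)$, and for a function $F$ put
$$
F|_j(x')=F(x',f_j(x')),\qquad \ol F(x')=\int_0^1F(x',f_2(x')+th(x'))\,dt .
$$
Let $u_j$ and $G_j$ be the restrictions of $u$ and $G$ to $\Pi_j$. Then $\Delta u_j=\nabla\cdot G_j$, and for $j=1,2$
\begin{equation}\label{T12}
u_0|_j=u_j|_j,\qquad N_j\cdot(\nabla u_0-G_0)|_j=k_jN_j\cdot(\nabla u_j-G_j)|_j=:J_j .
\end{equation}
Integration across the middle layer gives
\begin{align}
u_1|_1-u_2|_2&=h\,\ol{\p_du_0},\label{T3}\\
J_1-J_2&=-\nabla'\cdot\big(h\,\ol{(\nabla'u_0-G_0')}\big),\label{T4}
\end{align}
the latter in the sense of distributions.

\begin{proof}[Proof of Theorem \ref{thm:local}]
It suffices to show that for each $\theta>0$ there is $C_\theta$ such that
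\begin{equation}\label{absorb}
\tn{u}_{B_{1/2}}\le\theta\tn{u}_{B_1}+C_\theta K
\end{equation}
whenever the right-hand side is finite. Indeed, let $T$ be the supremum of $\tn{u}_{B_s(x)}$ over all $x,s$ with $B_{2s}(x)\subset B_{3/4}$. It is finite by the classical theory, since the interfaces are disjoint. Conditions \eqref{H1} and \eqref{H2} persist, with the same $w$ and $M$, when a smaller ball is dilated to $B_1$. We apply \eqref{absorb} in the balls $B_{s/4}(y)$, $y\in B_s(x)$, and get $T\le C\theta T+C_\theta'K$. For small $\theta$ this gives the theorem.

Suppose that \eqref{absorb} fails. Then there is a sequence of configurations and solutions with
$$
\tn{u}_{B_1}=1,\qquad \tn{u}_{B_{1/2}}>\theta,\qquad K\to0 .
$$
We omit the index of the sequence and pass to subsequences freely. Any two points $x,y$ of a layer are joined inside it by a path of length at most $C|x-y|$. In $\Pi_0$, for instance, one follows a graph $x_d=f_2+th$ and then a vertical segment. So Whitney's extension theorem \cite[Chapter VI]{Stein}, applied after a cutoff, gives functions $U_j$, bounded in $C^{n,\alpha}(\R^d)$, with $U_j=w_ju_j$ on $\Pi_j\cap B_{3/4}$. We extend $G_j$ in the same way, so that $G_j\to0$ in $C^{n-1,\alpha}(\R^d)$.

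\medskip
\noindent\emph{Step 1: $\nabla^mU_j\to0$ uniformly on $\Pi_j\cap B_{1/2}$ for $m\le n$.}
We may assume that $U_j\to U_j^*$ in $C^n_{\rm loc}$, and that each $f_j$ either converges in $C^{n+1}$ or tends to $\pm\infty$. Since $K\to0$, the function $U_j^*$ vanishes in the interior of the $j$th limit layer in $B_{3/4}$, and so its derivatives vanish on the closure of this interior. This proves the claim except for $j=0$ at points near which the two limit interfaces coincide with one hypersurface $\Sigma$.

On $\Sigma$ we have $U_0^*=0$, and $\nabla^m\Delta U_0^*=0$ for $m\le n-2$. If $w\min(k_1,k_2)$ is bounded, then \eqref{T12} shows that the normal derivative of $U_0^*$ vanishes on $\Sigma$. Otherwise we are in case (II) with $w/\gamma\to\infty$. Then $w\le2M\inf h$, and \eqref{T3} gives $\p_dU_0^*=0$ on $\Sigma$. In both cases $\nabla U_0^*=0$ on $\Sigma$. If $2\le m\le n$ and $\nabla^{m-1}U_0^*=0$ on $\Sigma$, then $\nabla^mU_0^*$ is there a trace-free multiple of the $m$th tensor power of the normal, hence zero. The claim follows by induction.

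\medskip
\noindent\emph{Step 2: blow-up.}
By Step 1 there are an index $j_0$ and points $x^*,\tilde x\in\Pi_{j_0}\cap B_{1/2}$ such that
$$
\rho:=|x^*-\tilde x|\to0,\qquad |\nabla^nU_{j_0}(x^*)-\nabla^nU_{j_0}(\tilde x)|\ge c\rho^\alpha
$$
with $c>0$ fixed. In the variable $y=(x-x^*)/\rho$, the $j$th interface either escapes to infinity or converges to a hyperplane $\Sigma_j$. If both converge, the hyperplanes are parallel, because $f_1>f_2$. Let $\Pi_j^*$ be the closed limit layers; we ignore the empty ones.

Let $P_j$ be the Taylor polynomial of degree $n$ of $U_j$ at a point of $\ol{\Pi_j}$ at distance $O(\rho)$ from $x^*$. Then
$$
\rho^{-n-\alpha}(U_j-P_j)(x^*+\rho y)\to V_j(y)\quad\text{in }C^n_{\rm loc}(\R^d),\qquad [\nabla^nV_j]_{C^\alpha(\R^d)}<\infty .
$$
The remainder of order $n-1$ of $G_j$ at the same point, multiplied by $\rho^{1-n-\alpha}$, tends to $0$ in $C^{n-1}_{\rm loc}$. Hence $V_j$ is harmonic in the interior of $\Pi_j^*$, and $\nabla^m\Delta V_j=0$ on $\Pi_j^*$ for $m\le n-2$. Moreover
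\begin{equation}\label{noncon}
\nabla^nV_{j_0}\text{ is not constant on }\Pi_{j_0}^* .
\end{equation}
If both interfaces escape, this contradicts Liouville's theorem. So assume that at least one does not. Let $N$ be the limit of the corresponding $N_j$ at ${x^*}'$, and put $t=y\cdot N/|N|$.

To pass to the limit in \eqref{T12}--\eqref{T4}, we split $U_j$ and $G_j$ into Taylor polynomials and remainders, and use the following remark. If $F$ is bounded in $C^{n+1}$ and $m\le n$, then $\rho^{-m-\alpha}F({x^*}'+\rho y')$ differs from a polynomial of degree at most $m$ by $O(\rho^{1-\alpha})$, locally uniformly. Thus the terms coming from the Taylor polynomials contribute only a polynomial to the limit identity. We write $\equiv$ for equality modulo polynomials.

Let $w\to w_*$ and $wk_j/(1+wk_j)\to s_j$. We multiply the two identities in \eqref{T12} by $w\rho^{-n-\alpha}$ and by $w\rho^{1-n-\alpha}/(1+wk_j)$, respectively, and obtain
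\begin{equation}\label{L12}
V_0\equiv w_*V_j,\qquad (1-s_j)\p_tV_0\equiv s_j\p_tV_j\qquad\text{on }\Sigma_j .
\end{equation}
In case (I) we have $w_*=1$. In case (II) we have $s_j>0$, since $wk_j\ge1/(4M)$.

\medskip
\noindent\emph{Step 3: the limit problem.}
Let $\hat V_j(\xi,t)$ be the Fourier transform of $V_j$ along the hyperplanes $t=\text{const}$, regarded as a distribution on $\{\xi\ne0\}$. On a layer with interior it has the form $Ae^{|\xi|t}+Be^{-|\xi|t}$. Since $V_j$ grows polynomially, $A=0$ if the layer is unbounded above, and $B=0$ if it is unbounded below. In particular,
\begin{equation}\label{DtN}
\p_t\hat V_1=-|\xi|\hat V_1,\qquad \p_t\hat V_2=|\xi|\hat V_2 .
\end{equation}
We claim that $\hat V_j=\p_t\hat V_j=0$ on $\Pi_j^*$ for each $j$.

Suppose first that $\Pi_0^*$ has interior. By \eqref{L12} and \eqref{DtN},
$$
(-1)^{j+1}w_*(1-s_j)\p_t\hat V_0+s_j|\xi|\hat V_0=0\quad\text{on }\Sigma_j=\{t=t_j\}.
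$$
The numbers $w_*(1-s_j)$ and $s_j$ are nonnegative and not both zero. So the coefficients of $\hat V_0$ satisfy $A=b_1e^{-2|\xi|t_1}B$ and $B=b_2e^{2|\xi|t_2}A$ with constants $|b_j|\le1$. If $\Sigma_1$ or $\Sigma_2$ is absent, the corresponding relation is $A=0$ or $B=0$. If both are present, then $t_1>t_2$. In all cases $A=B=0$, and the claim follows from \eqref{L12} and \eqref{DtN}.

Suppose next that $\Sigma_1=\Sigma_2=\Sigma$, so that $h^*:=h({x^*}')=o(\rho)$. Put
$$
\Lambda=k_1+k_2+h^*/\rho\ \text{ in case (I)},\qquad \Lambda=k_1^{-1}+k_2^{-1}+h^*/\rho\ \text{ in case (II)}.
$$
By \eqref{H1}, $\gamma+h\le C(\gamma+h^*)\le C\Lambda$, and so $h/\Lambda$ is bounded in $C^{n+2}$. The positive functions $h({x^*}'+\rho y')/(\rho\Lambda)$ are therefore at most $1$ at $y'=0$, have bounded gradients, and have Hessians of size $O(\rho)$. Their limit is a nonnegative affine function on $\R^{d-1}$, that is, a constant $\kappa\in[0,1]$. Note that $\Lambda\to0$ if $\kappa>0$.

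In case (I), $V_0\equiv V_1\equiv V_2$ on $\Sigma$. Let $k_j/\Lambda\to\mu_j$, so that $\mu_1+\mu_2=1-\kappa$. Multiplying \eqref{T4} by $\rho^{1-n-\alpha}/\Lambda$, we get
$$
|N|(\mu_1\p_tV_1-\mu_2\p_tV_2)\equiv-\kappa\nabla'\cdot\big((\nabla'V_0)|_\Sigma\big).
$$
If $\kappa>0$, then $s_j=0$, so $\p_tV_0\equiv0$ and the right-hand side is $\equiv-\kappa\Delta_\Sigma V_0$. Thus, for any $\kappa$,
$$
\big((1-\kappa)|N||\xi|+\kappa|\xi|^2\big)\hat V_0=0\quad\text{on }\Sigma .
$$
Hence all $\hat V_j$ vanish. Then $\p_t\hat V_0=0$ by \eqref{L12}, used for an index $j$ with $k_j\le1$.

In case (II) we have $w\le M\Lambda$; let $w/\Lambda\to\mu$. Multiplying \eqref{T3} by $w\rho^{-n-\alpha}/\Lambda$, we get
$$
\mu(V_1-V_2)\equiv\kappa\,\p_dV_0\quad\text{on }\Sigma .
$$
If $\kappa>0$, then $w_*=0$, so $V_0\equiv0$ and $\p_dV_0\equiv|N|^{-1}\p_tV_0$ on $\Sigma$. Also $\mu\sum_j(1-s_j)/s_j=\lim(k_1^{-1}+k_2^{-1})/\Lambda=1-\kappa$. So \eqref{L12} and \eqref{DtN} give
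$$
\big((1-\kappa)|\xi|^{-1}+\kappa|N|^{-1}\big)\p_t\hat V_0=0\quad\text{on }\Sigma .
$$
Hence $\p_t\hat V_0=0$, then $\hat V_1=\hat V_2=0$, and finally $\hat V_0=0$. The claim is proved.

By the claim, $\nabla^nV_j$ is a polynomial on each hyperplane $t=\text{const}$ contained in $\Pi_j^*$. (When $\Pi_0^*=\Sigma$, we use here that $\p_t^{m+2}V_0=-\Delta_\Sigma\p_t^mV_0$ on $\Sigma$ for $m\le n-2$.) As its $C^\alpha$ seminorm is finite, it is constant on each such hyperplane. If $\Pi_j^*$ has interior, then also $\p_t^{n+1}V_j=0$ there, since $V_j$ is harmonic. So $\nabla^nV_j$ is constant on $\Pi_j^*$, contrary to \eqref{noncon}.
\end{proof}

\subsection{Two inclusions}

We return to the inclusions, for which $f_1=f_1^0+\epsilon/2$, $f_2=f_2^0-\epsilon/2$ and $h=\epsilon+a+O(|x'|^3)$. Let
$$
Q_r=\{|x'|<r,\ |x_d|<r\},\qquad \omega(r)=\osc_{Q_r}u .
$$
We fix a small $r_0$, and then take $\epsilon_0\le r_0^2$ small. We require that $Q_{10r_0}\subset\Omega$, that the two graphs describe $D_1$ and $D_2$ in $Q_{10r_0}$, and that there
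$$
h\sim\epsilon+|x'|^2,\qquad |f_j|\le(\sqrt\epsilon+|x'|)/100 .
$$
The part of $D_0$ in this cylinder will be called the gap. For $r\le r_0$ the set $E\setminus\ol{Q_r}$ is connected, since a radial stretching in $x'$ between the two graphs makes it homeomorphic to $E$.

\begin{cor}\label{cor:scaled}
\begin{itemize}
\item[(i)] Let $\delta\le r_0$, $|x|\le4r_0$ and $r=\delta+|x|$. Let $w_0=r$ if $k_1,k_2>1$, and $w_0=1$ otherwise. If $u$ solves \eqref{eq} in $B_{r/8}(x)$, then on $D_j\cap B_{r/16}(x)$, $j=0,1,2$,
$$
w_j\Big(\sum_{m=1}^nr^m|\nabla^mu|+r^{n+\alpha}[\nabla^nu]_{C^\alpha}\Big)\lesssim\osc_{B_{r/8}(x)}u+r\|G\|_{n-1,\alpha}.
$$
\item[(ii)] Let $c>0$ and let $u$ solve \eqref{eq} in $2\Omega$. The piecewise $C^{n,\alpha}$ norm of $u$ on $\{x\in\ol\Omega:\delta+|x|\ge c\}$ is at most $C_c(\|u\|_{L^\infty(2\Omega)}+\|G\|_{n-1,\alpha})$.
\end{itemize}
\end{cor}

\begin{proof}
(i) If $B_{r/8}(x)$ does not meet $\ol{D_0}$, this is the interior Schauder estimate. Otherwise $\delta+|y'|\ge r/2$ for $|y'-x'|<r/8$. Dilate the ball to $B_1$. The new thickness $\tilde h=8h/r$ satisfies
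$$
\gamma+\tilde h\gtrsim(\gamma^2+\epsilon+|y'|^2)/r\gtrsim r,\qquad |\nabla^m\tilde h|\lesssim r\quad(m\ge1).
$$
So \eqref{H1} and \eqref{H2} hold, and we apply Theorem \ref{thm:local} to $u-u(x)$.

(ii) We use balls of a small fixed radius. If such a ball meets the gap, then $\gamma+h\gtrsim1$ on it, and Theorem \ref{thm:local} applies with $w=1$. Any other ball meets at most one interface. We then apply the theorem in suitable coordinates, with a parallel fictitious interface placed outside the ball.
\end{proof}

\section{Oscillation of the solution}\label{sec:osc}

Since $B_{r/8}(x)\subset Q_{2r}$ in Corollary \ref{cor:scaled}, it remains to bound $u$ and to estimate $\omega(r)$ for $r\ge\delta$.

\subsection{Maximum principles}

Let $p=(d+2)/(d+1)$.

\begin{lemma}\label{lem:sob}
Let $\sqrt\epsilon\le r\le2r_0$ and $A=D_j\cap Q_r$, $j\in\{0,1,2\}$. If $\varphi\in H^1(A)$ vanishes on $\p Q_r$, then
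\begin{equation}\label{sob}
\Big(\fint_A|\varphi|^p\Big)^{1/p}\lesssim r\fint_A|\nabla\varphi| .
\end{equation}
\end{lemma}

\begin{proof}
For $j=1,2$ this is the usual Sobolev inequality. For $j=0$ we use the variables $(y,t)$ given by $x'=ry$ and $x_d=f_2+th$. The normalized measure on $A$ is comparable to $\varrho^2dy\,dt$, where $\varrho=(\epsilon/r^2+|y|^2)^{1/2}$, and $|\nabla_{y,t}\varphi|\lesssim r|\nabla_x\varphi|$. Let $I=\int\varrho^2|\nabla_{y,t}\varphi|$. Since $\nabla_y\cdot(\varrho y)\ge\varrho$, integration by parts gives $\int\varrho|\varphi|\le I$. Therefore $\|\varrho^2\varphi\|_{L^{d/(d-1)}}\lesssim\|\varrho^2\varphi\|_{W^{1,1}}\lesssim I$. By H\"older's inequality,
$$
\int\varrho^2|\varphi|^p=\int(\varrho|\varphi|)^{\frac2{d+1}}(\varrho^2|\varphi|)^{\frac d{d+1}}\lesssim I^p ,
$$
which gives \eqref{sob}.
\end{proof}

\begin{prop}\label{prop:max}
The following hold for all $k_1,k_2$.
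\begin{itemize}
\item[(i)] If $\sqrt\epsilon\le r\le2r_0$ and $u$ solves \eqref{eq} near $\ol{Q_r}$, then $\omega(r)\le\osc_{\p Q_r}u+Cr\|G\|_{L^\infty}$.
\item[(ii)] The solution of \eqref{main} satisfies $\|u-H\|_{L^\infty(\R^d)}\lesssim\|H\|_{L^\infty(2\Omega)}+\|G\|_{L^\infty}$.
\end{itemize}
\end{prop}

\begin{proof}
(i) By the maximum principle it suffices to show $|v|\lesssim r$ for the solution $v\in H_0^1(Q_r)$ of \eqref{eq} with $|G|\le1$. By linearity we may assume that $G$ is supported in one of the sets $A=D_j\cap Q_r$. On $A$ the conductivity is a constant $\sigma_A$. Testing with $(v-t)_+$, $t\ge0$, gives
\begin{equation}\label{level}
\int\sigma|\nabla(v-t)_+|^2\le\sigma_A|A|\,\mu(t),\qquad \mu(t):=|A\cap\{v>t\}|/|A| .
\end{equation}
Hence $\fint_A|\nabla(v-t)_+|\le\mu(t)$, and \eqref{sob} gives $(s-t)\mu(s)^{1/p}\lesssim r\mu(t)$ for $s>t$. Since $p>1$, Stampacchia's iteration yields $\mu(Cr)=0$. By \eqref{level}, $v\le Cr$ in all of $Q_r$. The same applies to $-v$.

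(ii) Let $\zeta\in C_c^\infty(2\Omega)$ equal $1$ on $\Omega$. Then $v=u-(1-\zeta)H$ is $O(|x|^{1-d})$ and satisfies $\nabla\cdot\sigma\nabla v=\nabla\cdot g+\Delta(\zeta H)$. The function $\Delta(\zeta H)$ has mean zero and is supported in the shell $2\Omega\setminus\Omega$. Solving a Neumann problem, we write it as the divergence of a field which is supported in the shell and bounded by $C\|H\|_{L^\infty(2\Omega)}$. So we may assume that $H=0$, $|G|\le1$, and that $G$ is supported in one of the sets $A=D_j\cap2\Omega$.

Since $\nabla v=O(|x|^{-d})$, \eqref{level} now holds for all real $t$. Let $A'=A$ if $j=1,2$, and $A'=A\setminus\ol{Q_{r_0}}$ if $j=0$. This set is uniformly bi-Lipschitz equivalent to a fixed connected Lipschitz domain. Let $t_0$ be a median of $v$ on $A'$. For $t\ge t_0$, the function $\varphi=(v-t)_+$ satisfies $\|\varphi\|_{L^p(A')}\lesssim\|\nabla\varphi\|_{L^1(A')}$. By a cutoff and Lemma \ref{lem:sob} with $r=2r_0$, the same inequality holds on $A$. The argument of (i) now gives $|v-t_0|\lesssim1$ in $\R^d$. Since $v\to0$ at infinity, (ii) follows.
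\end{proof}

\subsection{Small conductivities}

Here $k_1,k_2\le1$, so that $k_j\le4\delta$. We write $\rho=|x'|$. As in \cite{DLY1, DLY2}, the average $\ol u$ nearly solves $\Lcal\ol u=0$, where $\Lcal=\nabla\cdot(a\nabla)$ on $\R^{d-1}\setminus\{0\}$.

Let $Y$ be an eigenfunction of \eqref{eigen} for $\lambda$; if $d=2$, let $Y(\pm1)=\pm1$. The functions
$$
P=\rho^\beta Y(x'/\rho),\qquad Z=\rho^{1-d-\beta}Y(x'/\rho)
$$
satisfy $\Lcal P=\Lcal Z=0$. Let $\eta_r=\eta(\rho/r)$, where $\eta$ is smooth, equals $1$ on $[0,1/2]$ and vanishes on $[1,\infty)$. We measure the component of a function $V(x')$ along $P$ at scale $r$ by
$$
I_r(V)=\int_{r/2<\rho<r}V\,\Lcal(\eta_rZ)\,dx' .
$$
Green's formula and scaling give
\begin{equation}\label{Iprop}
I_r(1)=0,\quad I_r(P)=I_*:=(d-1+2\beta)\int_SaY^2>0,\quad |I_r(V)|\lesssim r^{-\beta}\fint_{r/2<\rho<r}|V| .
\end{equation}

\begin{lemma}\label{lem:cons}
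Let $\delta\le r\le R\le r_0$ and let $u$ solve \eqref{eq} near $\ol{Q_R}$. Suppose that $|\nabla u|\le M\rho^{\beta-1}$ on the part of the closed gap where $r/2\le\rho\le R$, the limits from inside $D$ included. Then, for smooth $\varphi(x')$ supported in $\{r/2\le\rho\le R\}$,
\begin{equation}\label{resid}
\Big|\int a\nabla\ol u\cdot\nabla\varphi\Big|\lesssim\int\big(M(\delta+\rho^2)\rho^{\beta-1}+\rho\|G\|_{L^\infty}\big)(|\varphi|+\rho|\nabla\varphi|)\,dx' .
\end{equation}
Moreover,
\begin{equation}\label{cons}
|I_R(\ol u)-I_r(\ol u)|\lesssim M(\delta/r+R)+R^{1-\beta}\|G\|_{L^\infty}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{T4}, $\int h\,\ol{(\nabla'u-G')}\cdot\nabla\varphi=\int(J_1-J_2)\varphi$. Now \eqref{resid} follows from
$$
|J_j|\lesssim\delta(M\rho^{\beta-1}+\|G\|_{L^\infty}),\qquad |h-a|\lesssim\rho(\delta+\rho^2),\qquad |\nabla\ol u-\ol{\nabla'u}|\lesssim M\rho^\beta .
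$$
For \eqref{cons} take $\varphi=(\eta_R-\eta_r)Z$. The left-hand side of \eqref{resid} becomes $|I_R(\ol u)-I_r(\ol u)|$. The right-hand side is at most $C\int_{r/2}^R\big(M(\delta\rho^{-2}+1)+\rho^{-\beta}\|G\|_{L^\infty}\big)d\rho$.
\end{proof}

The almost conservation law \eqref{cons} allows a compactness argument to reach the endpoint exponent $\beta$.

\begin{prop}\label{prop:low}
Let $k_1,k_2\le1$ and $\delta\le r\le R\le r_0$. If $u$ is a bounded solution of \eqref{eq} in $Q_R$, then
$$
\omega(r)\lesssim(r/R)^\beta\big(\omega(R)+R\|G\|_{0,\alpha}\big).
$$
\end{prop}

\begin{proof}
This is trivial for $d=2$, so let $d\ge3$. Normalize so that $\omega(R)+R\|G\|_{0,\alpha}=R^\beta$. Since $\omega$ is increasing, it suffices to find one number $l$ such that $\omega(r)\le lr^\beta$ always holds for $l\delta\le r\le R$. If there is none, then for $l=1,2,\ldots$ we find solutions with
$$
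M:=\sup_{l\delta\le r\le R}r^{-\beta}\omega(r)>l,
$$
and radii $s\in[l\delta,R]$ with $\omega(s)\ge Ms^\beta/2$. Then $\delta/s\to0$ and $s/R\to0$.

Put $U(y)=(u(sy)-u(0))/(Ms^\beta)$. We have $|U|\le\max(1,t^\beta)$ on $Q_t$ for $t\le R/s$, and the rescaled field $G$ tends to $0$. By Corollary \ref{cor:scaled}(i), $\nabla U$ is bounded on compact subsets of $\R^d\setminus\{0\}$. So a subsequence converges locally uniformly there to a function $U^*$, which is harmonic for $y_d\ne0$ and satisfies $|U^*|\le1+|y|^\beta$. By Proposition \ref{prop:max}(i),
\begin{equation}\label{nontriv}
\osc_{\p Q_1}U^*\ge1/2 .
\end{equation}

Let $W=U^*(\cdot,0)$. Using \eqref{resid} with test functions $\varphi(x'/s)$, we obtain $\Lcal W=0$ in $\R^{d-1}\setminus\{0\}$. Expand $W$ in the eigenfunctions of \eqref{eigen}. The coefficient belonging to an eigenvalue $b(b+d-1)$, $b\ge0$, is a combination of $\rho^b$ and $\rho^{1-d-b}$. The bound on $U^*$ excludes the second power, and also the first if $b>\beta$. Hence $W=\text{const}+cP$ for some $c\in\R$ and some choice of $Y$.

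By Corollary \ref{cor:scaled}(i), $|\nabla u|\lesssim M|x|^{\beta-1}$ for $s/2\le|x|\le R/4$. For fixed $0<\theta\le1/8$ and large $l$, \eqref{Iprop} and \eqref{cons} give
$$
|I_s(\ol u)|\le|I_{\theta R}(\ol u)|+CM(1/l+\theta)+C\le C\theta^{-\beta}+CM(1/l+\theta).
$$
On the other hand, $I_s(\ol u)/M\to I_1(W)=cI_*$. Thus $|c|I_*\le C\theta$ for all small $\theta$, and $W$ is constant. By odd reflection, removal of the singularity at $0$, and Liouville's theorem (recall that $\beta<1$), $U^*$ equals this constant in both half-spaces. This contradicts \eqref{nontriv}.
\end{proof}

\subsection{Large conductivities}

\begin{prop}\label{prop:high}
If $k_1,k_2>1$, the solution of \eqref{main} satisfies $\omega(r)\lesssim(r+\tau)\Ncal_1$ for $0<r\le r_0$.
\end{prop}

By Proposition \ref{prop:max}(ii), only the case where $d\in\{2,3\}$ and $\delta$ is small needs a proof, and we assume this for the rest of the section. Let $r_1=\delta$ if $d=2$ and $r_1=\sqrt\delta$ if $d=3$, so that $r_1\lesssim\tau$. For functions on $D$ we put $[\varphi]=\varphi|_1-\varphi|_2$ and
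$$
\Ecal(v,\varphi)=\sum_{j=1}^2k_j\int_{D_j}\nabla v\cdot\nabla\varphi+\int_{|x'|<r_0}\frac{[v][\varphi]}h\,dx' .
$$

\begin{lemma}\label{lem:poinc}
For $r_1\le r\le r_0$ and $\varphi\in H^1(D)$,
$$
\inf_{c\in\R}\fint_{D\cap Q_r}|\varphi-c|^2\lesssim(r+\tau)\,\Ecal(\varphi,\varphi).
$$
\end{lemma}

\begin{proof}
Let $\Ecal(\varphi,\varphi)=1$, so that $\int_{D_j}|\nabla\varphi|^2\le4\delta$. Let $m_j(r)$ be the mean of $\varphi$ on $D_j\cap Q_r$. By the Poincar\'e and trace inequalities, the mean squares of $\varphi-m_j(r)$ on $D_j\cap Q_r$ and on $\p D_j\cap Q_r$ are $\lesssim\delta r^{2-d}\lesssim\tau$. Hence
\begin{equation}\label{mdiff}
|m_1(r)-m_2(r)|^2\lesssim\tau+r^{3-d}\int_{r/2<|x'|<r}\frac{[\varphi]^2}h\,dx' .
\end{equation}
This proves the lemma for $d=2$. For $d=3$ there are $\sim|\ln\delta|$ dyadic radii $r'$ in $[r_1,r_0]$, so for one of them the integral in \eqref{mdiff} is $\lesssim\tau$. Summing a geometric series, we also get $|m_j(r)-m_j(r')|^2\lesssim\delta/r_1\lesssim\tau$. The lemma follows.
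\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:high}]
Let $\Ncal_1=1$, and put
$$
M=1+\sup_{r_1\le r\le r_0}\frac{\omega(r)}{r+\tau},\qquad m(r)=\min\{1,M(r+\tau)\}.
$$
Since $\omega$ is bounded and increasing and $r_1\lesssim\tau$, we have $\omega(2r)+r\lesssim m(r)$ for $r\le5r_0$. So it suffices to bound $M$.

\medskip
\noindent\emph{Step 1: elimination of the gap.}
Let $|x'|\le r_0$ and $r=\delta+|x'|$. By Corollary \ref{cor:scaled}(i), on the vertical segment of the gap over $x'$,
\begin{equation}\label{gapest}
|\nabla u|+r^\alpha[\nabla u]_{C^\alpha}\lesssim r^{-2}m(r).
\end{equation}
Since $h\lesssim r^2$, $|\nabla f_j|\lesssim r$ and $[u]/h=\ol{\p_du}$, we get $|J_j-[u]/h|\lesssim r^{\alpha-2}m(r)$. The integral of the right-hand side over $|x'|<r_0$ is bounded if $d=3$. If $d=2$, it is at most $2\int_0^\infty r^{\alpha-2}\min(1,2Mr)\,dr\lesssim M^{1-\alpha}$. On $\p D\setminus Q_{r_0}$ the flux, computed from $D_0$, is bounded by Corollary \ref{cor:scaled}(ii).

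Let $\phi$ be the solution of the Neumann problems $\int_{D_j}(\nabla\phi-G)\cdot\nabla\varphi=0$, $\varphi\in H^1(D_j)$, normalized by $\phi|_j(0)=0$, $j=1,2$. It is bounded in $C^{1,\alpha}(\ol{D_j})$. Testing \eqref{eq} in $D_1$ and in $D_2$, we obtain for all bounded $\varphi\in H^1(D)$
\begin{equation}\label{red1}
\Big|\Ecal(u-\phi,\varphi)+\int_{|x'|<r_0}\frac{[\phi][\varphi]}h\Big|\lesssim M^{1-\alpha}\|\varphi\|_{L^\infty}.
\end{equation}

\medskip
\noindent\emph{Step 2: a corrector.}
We construct $\psi$ on $D$ such that $|\psi|\lesssim\delta$ and
\begin{equation}\label{red2}
\Big|\Ecal(\psi,\varphi)+\int_{|x'|<r_0}\frac{[\phi][\varphi]}h\Big|\lesssim\|\varphi\|_{L^\infty}.
\end{equation}
If $d=3$, then $|[\phi]|/h\lesssim|x'|^{-1}$ is integrable, and we take $\psi=0$.

If $d=2$, write $a=a_0x_1^2$ and $[\phi]=bx_1+O(|x_1|^{1+\alpha})$, and let $s=\sqrt\epsilon+(k_1^{-1}+k_2^{-1})/a_0$. With a cutoff $\zeta\in C_c^\infty(Q_{2r_0})$ equal to $1$ on $Q_{r_0}$, define
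$$
\psi=\frac{(-1)^jb}{a_0k_j}\,\zeta\arctan\frac{x_1}{s+|x_2-f_j(x_1)|}\quad\text{in }D_j .
$$
The function $\arctan(x_1/(s+y))$ is harmonic for $y>0$, its $i$th derivatives are $O((s+|x_1|+y)^{-i})$, and $|f_j'|\lesssim|x_1|$. Therefore $k_j\int_{D_j}|\Delta\psi|\lesssim1$. Likewise, $k_j\p_\nu\psi$ is bounded on $\p D_j\setminus Q_{r_0}$, where $\nu$ is the outward normal, and on $\p D_j\cap Q_{r_0}$
$$
k_j\p_\nu\psi\,dS=\Big(\frac{(-1)^jbx_1}{a_0(s^2+x_1^2)}+O(1)\Big)dx_1 .
$$
So the expression in \eqref{red2} equals $\int e[\varphi]\,dx_1+O(\|\varphi\|_{L^\infty})$, where
$$
e=\frac{[\phi]-b(s-\sqrt\epsilon)\arctan(x_1/s)}h-\frac{bx_1}{a_0(s^2+x_1^2)} .
$$
For $|x_1|\le s$ the first numerator is $O(|x_1|^{1+\alpha}+\sqrt\epsilon|x_1|/s+|x_1|^3/s^2)$, whence $|e|\lesssim|x_1|^{\alpha-1}+1/s$. For $|x_1|\ge s$ we use $h-a_0(s^2+x_1^2)=O(s^2+|x_1|^3)$ and get $|e|\lesssim|x_1|^{\alpha-1}+s/x_1^2$. Thus $\int|e|\lesssim1$, which proves \eqref{red2}.

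\medskip
\noindent\emph{Step 3: truncation.}
Let $v=u-\phi-\psi$. For $t_0<t_1$ let $\varphi=\min\{(v-t_0)_+,t_1-t_0\}$. By \eqref{red1} and \eqref{red2},
\begin{equation}\label{trunc}
\Ecal(\varphi,\varphi)\le\Ecal(v,\varphi)\lesssim M^{1-\alpha}(t_1-t_0).
\end{equation}
Let $r_1\le r\le r_0/2$, let $x,y\in\ol D\cap\p Q_r$, and let $\theta>0$ be small. At points of $D$ within distance $\theta r$ of $x$ or $y$ we have $|u-v|\lesssim r$ and, by Corollary \ref{cor:scaled}(i), $|\nabla u|\lesssim M(r+\tau)/r$. Put
$$
t_1=u(x)-C(\theta M+1)(r+\tau),\qquad t_0=u(y)+C(\theta M+1)(r+\tau).
$$
For suitable $C$, both $\{v\ge t_1\}$ and $\{v\le t_0\}$ occupy a measure $\gtrsim(\theta r)^d$ in $D\cap Q_{2r}$. If $t_0<t_1$, then Lemma \ref{lem:poinc} and \eqref{trunc} give $\theta^d(t_1-t_0)\lesssim M^{1-\alpha}(r+\tau)$. In any case,
\begin{equation}\label{oscD}
\osc_{\ol D\cap\p Q_r}u\le(C\theta M+C_\theta M^{1-\alpha})(r+\tau).
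\end{equation}
On each vertical segment of $D_0\cap\p Q_r$, by \eqref{gapest}, $u$ differs from the linear interpolation of its end values by at most $Cr^\alpha m(r)$. Since $m(r)\le(M(r+\tau))^{1-\alpha}$, this is at most $CM^{1-\alpha}(r+\tau)$. By Proposition \ref{prop:max}(i), $\omega(r)$ therefore obeys a bound of the form \eqref{oscD}. For $r\ge r_0/2$ such a bound is trivial. Hence $M\le C\theta M+C_\theta M^{1-\alpha}$, and a small fixed $\theta$ gives $M\lesssim1$.
\end{proof}

\section{Proofs of the upper bounds}\label{sec:pfs}

By Proposition \ref{prop:max}(ii), $\|u\|_{L^\infty(2\Omega)}\lesssim\Ncal_1\lesssim\Ncal_n$.

\medskip
\noindent{\sl Proof of Theorem \ref{thm:mixed}}.
Here $\delta\ge\gamma\ge1/2$, so Corollary \ref{cor:scaled}(ii) applies on all of $\ol\Omega$. \qed

\medskip
\noindent{\sl Proof of the upper bounds in Theorems \ref{thm:high} and \ref{thm:low}}.
Let $x\in\Omega\setminus\p D$ and $r=\delta+|x|$. Since $\delta\lesssim\tau$, we have $\tau+r\sim\tau+|x|$. If $r\ge r_0/2$, then \eqref{highpt} and \eqref{lowpt} follow from Corollary \ref{cor:scaled}(ii). Let $r<r_0/2$. If $k_1,k_2>1$, then Corollary \ref{cor:scaled}(i) and Proposition \ref{prop:high} give
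$$
|\nabla^nu(x)|\lesssim r^{-n-1}(\omega(2r)+r\Ncal_n)\lesssim\Ncal_n(\tau+r)r^{-n-1}.
$$
If $k_1,k_2\le1$, then Corollary \ref{cor:scaled}(i) and Proposition \ref{prop:low} with $R=r_0$ give
$$
|\nabla^nu(x)|\lesssim r^{-n}(\omega(2r)+r\Ncal_n)\lesssim\Ncal_nr^{\beta-n}.
$$
Taking suprema and summing over the orders of the derivatives gives the bounds for $\|u\|_{n,\Omega}$. \qed

\section{Optimality}\label{sec:opti}

In this section $g=0$, and $u_H$ denotes the solution of \eqref{main} for a harmonic polynomial $H$. Put $\Theta=\tau\delta^{-2}$ if $k_1,k_2>1$, and $\Theta=\delta^{\beta-1}$ if $k_1,k_2\le1$. We first treat the gradient.

\begin{prop}\label{prop:lower}
In each of these two cases there are a harmonic polynomial $H$ and positive constants $c$, $K$, $\delta_0$ such that
\begin{equation}\label{lower}
\sup_{D_0\cap\ol{Q_{K\delta}}}|\nabla u_H|\ge c\,\Theta\quad\text{whenever }\delta\le\delta_0 .
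\end{equation}
\end{prop}

We use the pairing
$$
\langle v,z\rangle=\int_{\p\Omega}(v\,\p_\nu z-z\,\p_\nu v)\,dS .
$$
Let $z$ be harmonic near $\R^d\setminus\Omega$ and $O(|x|^{1-d})$. Then $\langle1,z\rangle=0$, and $\langle v,z\rangle=0$ for every $v$ of the same kind. If $\langle H,z\rangle=0$ for all harmonic polynomials $H$, then the expansion in spherical harmonics shows that $z=0$ outside $\Omega$.

\subsection{Small conductivities}

Let $k_1,k_2\le1$. We construct a local solution of the limit problem which is close to $P$, and approximate it by global ones through the duality argument of Lax \cite{Lax}.

\medskip
\noindent\emph{Step 1: the limit $\delta\to0$.}
Let $X=\{\varphi\in H^1_{\rm loc}(E):\nabla\varphi\in L^2(E)\}$. Modulo constants, it is a Hilbert space. Bounded functions which vanish near $0$ are dense in $X$, by truncation and because $\int_{E\cap Q_r}|\nabla\eta_r|^2\lesssim r^{d-1}$.

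By \eqref{lowpt} and Proposition \ref{prop:max}(ii), the functions $u_H$ are uniformly bounded and Lipschitz on compact subsets of $\R^d\setminus\{0\}$, and $u_H-H=O(|x|^{1-d})$ uniformly. Let $u_H^*$ be the restriction to $E$ of a limit along a sequence with $\delta\to0$. By \eqref{lowpt}, $u_H^*\in X$. Since $k_j\to0$,
\begin{equation}\label{limeq}
\int_E\nabla u_H^*\cdot\nabla\varphi=0
\end{equation}
for $\varphi\in C_c^\infty(\R^d\setminus\{0\})$, and hence for all $\varphi\in X$ with bounded support. The difference of two such limits satisfies \eqref{limeq} and is $O(|x|^{1-d})$, so it has zero energy and vanishes. Thus $u_H\to u_H^*$ as $\delta\to0$, without passing to a subsequence.

\medskip
\noindent\emph{Step 2: a local solution.}
Let $0<R\le r_0/4$. In this step and the next two, $C$ and $C_0$ do not depend on $R$ or $H$. Let $X_R$ be the space of functions in $X$ which vanish outside $Q_{2R}$. Let $\tilde P=\eta_{r_0}P$ in $E\cap Q_{r_0}$ and $\tilde P=0$ in the rest of $E$. Let $V$ minimize $\int_E|\nabla V|^2$ in $\tilde P+X_R$. Then $V$ is orthogonal to $X_R$, and $|V|\le CR^\beta$ in $E\cap Q_{2R}$ by truncation.

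If $\varphi\in X_R$ vanishes near $0$, then $\int a\nabla P\cdot\nabla\ol\varphi\,dx'=0$. Also, with $\epsilon=0$, we have $|h\,\ol{\nabla'\varphi}-a\nabla\ol\varphi|\le C\rho h\,\ol{|\nabla\varphi|}$. Hence, for all $\varphi\in X_R$,
$$
\Big|\int_E\nabla\tilde P\cdot\nabla\varphi\Big|\le CR\,\|\nabla P\|_{L^2(E\cap Q_{2R})}\|\nabla\varphi\|_{L^2(E)} .
$$
For $\varphi=V-\tilde P$ this gives $\|\nabla\varphi\|_{L^2(E)}\le CR^{1+\beta+(d-1)/2}$. Since $\ol\varphi=0$ for $\rho=2R$, the Poincar\'e inequality yields
$$
\fint_{R/16<\rho<2R}|\ol\varphi|^2\le CR^{1-d}\|\nabla\varphi\|_{L^2(E)}^2\le CR^{2+2\beta}.
$$
By \eqref{Iprop}, $|I_{R/8}(\ol V)-I_*|\le CR$.

\medskip
\noindent\emph{Step 3: approximation.}
Let $A=E\cap Q_{2R}\setminus\ol{Q_{R/32}}$. We claim that $V$ lies in the closure of the space $\{u_H^*\}$ in $L^2(A)$. Let $F\in L^2(A)$ be orthogonal to all $u_H^*$. Taking $H=1$, we see that $\int_AF=0$. So, by the Poincar\'e inequality on $\Omega\cap E\setminus\ol{Q_{R/32}}$, there is $z\in X$ with
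$$
\int_E\nabla z\cdot\nabla\varphi=\int_AF\varphi,\quad\varphi\in X .
$$
It is harmonic in $E\setminus\ol A$. Let $\zeta\in C_c^\infty(\R^d)$ equal $1$ on $\Omega$. Testing with $\zeta$ shows that $z$ has no flux through $\p\Omega$, so $z=O(|x|^{1-d})$ after we subtract a constant. By \eqref{limeq},
$$
0=\int_E\big(\nabla z\cdot\nabla(\zeta u_H^*)-\nabla u_H^*\cdot\nabla(\zeta z)\big)=-\langle u_H^*,z\rangle=-\langle H,z\rangle
$$
for all $H$. Thus $z=0$ outside $\Omega$, and by unique continuation in the connected set $E\setminus\ol{Q_{2R}}$. So $z\in X_R$, and $\int_AFV=\int_E\nabla z\cdot\nabla V=0$. This proves the claim.

The function $u_H^*-V$ is harmonic in $A$ and has zero Neumann data on $\p E$. By local boundedness, we can therefore choose $H$ such that $|u_H^*-V|\le R^{1+\beta}$ on the part of $A$ where $R/16\le\rho\le R$. Then, for all small $\delta$,
\begin{equation}\label{choice}
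|I_{R/8}(\ol{u_H})-I_*|\le CR,\qquad |u_H|\le C_0R^\beta\ \text{ in }D_0\cap Q_R\setminus Q_{R/2}.
\end{equation}

\medskip
\noindent\emph{Step 4: passage to the scale $\delta$.}
Inside the inclusions $u_H$ may be much larger than $R^\beta$, so we first remove these values. Let $\tilde u$ be the truncation of $u_H$ at the levels $\pm C_0R^\beta$. Let $v$ solve $\nabla\cdot\sigma\nabla v=0$ in $Q_R$ with $v=\tilde u$ on $\p Q_R$. Then $|v|\le C_0R^\beta$. Proposition \ref{prop:low}, Corollary \ref{cor:scaled}(i) and \eqref{cons} give
\begin{equation}\label{vcons}
|I_r(\ol v)-I_{R/8}(\ol v)|\le C(\delta/r+R),\qquad \delta\le r\le R/8 .
\end{equation}
The function $u_H-v$ has the least energy among functions with its boundary values. We compare it with $\zeta_R(u_H-\tilde u)$, where $\zeta_R$ is Lipschitz, vanishes in $Q_{R/2}$ and equals $1$ on $\p Q_R$. By \eqref{choice} this competitor vanishes in the gap, so its energy is at most $C_{H,R}(k_1+k_2)$, which tends to $0$. Since $u_H-v=0$ on $D_0\cap\p Q_R$, the Poincar\'e inequality shows that $I_r(\ol{u_H}-\ol v)\to0$ for each fixed $r$. With \eqref{choice} and \eqref{vcons} we obtain
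$$
\limsup_{\delta\to0}|I_r(\ol{u_H})-I_*|\le CR\quad\text{for every fixed }r\le R/8 .
$$

We now fix $R$ so that $CR\le I_*/4$. This also fixes $H$. By \eqref{lowpt} and \eqref{cons},
$$
|I_{K\delta}(\ol{u_H})-I_r(\ol{u_H})|\le C_H(1/K+r),\qquad \delta\le K\delta\le r .
$$
Choosing $r$ small and $K$ large, we get $I_{K\delta}(\ol{u_H})\ge I_*/2$ for all small $\delta$. By \eqref{Iprop}, $|I_{K\delta}(\ol{u_H})|\lesssim(K\delta)^{1-\beta}\sup_{D_0\cap Q_{K\delta}}|\nabla u_H|$. This proves \eqref{lower}.

\subsection{Large conductivities}

Let $k_1,k_2>1$. For $d=2$ we use harmonic conjugation, as in \cite{AKL}. Let $v$ be the solution just constructed for the conductivities $1/k_1$, $1/k_2$, and define $u$ by $\nabla u=\sigma^{-1}\nabla^\perp v$. Up to a constant, $u$ solves \eqref{main} with the conjugate polynomial. We have $|\nabla u|=|\nabla v|$ in $D_0$, and $\delta$ is unchanged when both $k_j$ are replaced by $1/k_j$. Since $\Theta=\delta^{-1}$ in both cases, \eqref{lower} follows.

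For $d\ge3$ we adapt Yun's way \cite{Yun} of computing the potential difference by means of a singular function. Let $q_j$ be harmonic in $D_0$, equal to $1$ on $\p D_j$, and equal to $0$ on the other boundary and at infinity. As $\epsilon\to0$, it converges to the corresponding bounded harmonic function in $E$, which is unique because a point is polar. The coefficient of $|x|^{2-d}$ in $q_j$ at infinity has a positive limit. So there is $t\in(0,1)$, convergent as $\epsilon\to0$, such that $q=(1-t)q_1-tq_2$ is $O(|x|^{1-d})$.

The limit $q^*$ of $q$ has different values on the two boundaries. By unique continuation it does not vanish identically outside $\Omega$, and we fix $H$ with $\langle H,q^*\rangle\ne0$. Write $u=u_H$. We have $|q|\le1$, and local estimates in balls of radius $\sim\epsilon+|x|^2$ give $|\nabla q|\lesssim|x|^{-2}$ in the gap and on $\p D$.

By \eqref{highpt} and the transmission condition, the normal derivative of $u$ from inside $D_j$ is bounded by
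$$
C\delta(\tau+|y|)(\delta+|y|)^{-2}\lesssim\tau\delta^{1/2}(\delta+|y|)^{-3/2},\quad y\in\p D_j .
$$
The Neumann function of $D_j$ is $O(|x-y|^{2-d})$, and $\int_{\R^{d-1}}|x'-y'|^{2-d}|y'|^{-3/2}dy'=C|x'|^{-1/2}$. So there are constants $c_1,c_2$ such that
\begin{equation}\label{cj}
|u(x)-c_j|\lesssim\tau(\delta/|x|)^{1/2},\quad x\in\p D_j\setminus Q_\delta .
\end{equation}

We apply Green's formula to $u-c_2$ and $q$ in $\Omega\cap D_0\setminus\ol{Q_\delta}$. The sphere $\p\Omega$ contributes $\langle u-c_2,q\rangle=\langle H,q\rangle$. There are three other terms.
\begin{itemize}
\item The surface $D_0\cap\p Q_\delta$ has area $\lesssim\delta^d$, so it contributes $O(\delta^{d-2})$.
\item Since $q$ is constant on $\p D_j$ and the total flux of $u$ through $\p D_j$ is zero,
$$
\Big|\int_{\p D_j\setminus Q_\delta}q\,\p_\nu u\Big|\le\int_{\p D_j\cap Q_\delta}|\p_\nu u|\lesssim\tau\delta^{d-3}.
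$$
\item By \eqref{cj},
$$
\int_{\p D\setminus Q_\delta}|u-c_2||\nabla q|\lesssim\int_\delta^1\big(|c_1-c_2|+\tau(\delta/\rho)^{1/2}\big)\rho^{d-4}d\rho\lesssim\frac{|c_1-c_2|}\tau+o(1).
$$
\end{itemize}
The first two terms tend to $0$ with $\delta$. Hence $|c_1-c_2|\gtrsim\tau$ for small $\delta$. If $K$ is large, \eqref{cj} now gives $|u|_1-u|_2|\gtrsim\tau$ on $|x'|=K\delta$. There $h\lesssim K^2\delta^2$, and \eqref{lower} follows. This completes the proof of Proposition \ref{prop:lower}.

\subsection{Higher derivatives}

Let $H$ be as in Proposition \ref{prop:lower}, and let $\delta$ be small. For $0<t<1$ put
$$
F(x')=(\nabla u_H)\big(x',f_2(x')+th(x')\big).
$$
By \eqref{lower}, we can choose $t$ and a point $x_0'$ with $|x_0'|\le K\delta$ such that $|F(x_0')|\ge c\Theta/2$. By \eqref{highpt} or \eqref{lowpt}, there is $L$, independent of $k_1$, $k_2$ and $\epsilon$, such that
$$
|F(x_0'+iL\delta e_1)|\le2^{-n-1}c\,\Theta,\quad i=1,\ldots,n-1 .
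$$
So the finite difference of $F$ of order $n-1$, with step $L\delta e_1$, has size at least $c\Theta/4$ at $x_0'$. It follows that
$$
\|u_H\|_{n,\Omega}\gtrsim\sup_{|x'|<r_0}|\p_1^{n-1}F|\gtrsim\Theta\,\delta^{1-n}.
$$
This is the lower bound of Theorems \ref{thm:high} and \ref{thm:low} for small $\delta$.

If $\delta$ is bounded below, then $\Theta\delta^{1-n}\lesssim1$. For $x\in\Omega$ we have $H(x)=\langle u_H,\Gamma(x-\cdot)\rangle$, where $\Gamma$ is the fundamental solution of $\Delta$. Since $H\not\equiv0$, this gives $\|u_H\|_{1,\Omega}\gtrsim1$. The proofs of Theorems \ref{thm:high} and \ref{thm:low} are complete. \qed

\end{document}
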